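\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{quest}[pro]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{ex}[pro]{Example}

\newcommand{\bdy}{\partial}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\HH}{\mathrm H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\qn}[1]{\langle #1\rangle}

\title{Classifying Topologically Minimal Surfaces in a Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected surfaces in a tetrahedron are topologically minimal. We compute the local index $n$ exactly in several infinite families, which include every surface with $n\le 5$, and to within $\sqrt{3n}$ in general. This answers four questions of Bachman and proves his conjecture about the tubed 12-gon.
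\end{abstract}
\maketitle

\section{Introduction}

The normal surfaces of Kneser \cite{Kne} and Haken \cite{Hak} are assembled from triangles and quadrilaterals, and they suffice to represent incompressible surfaces. To represent strongly irreducible Heegaard surfaces, Rubinstein \cite{Rub} and Stocking \cite{Sto} allow one further piece, an octagon or a tube. Bachman \cite{Index} recognized these two classes as the {\it topologically minimal} surfaces of index 0 and 1, and looked for the pieces needed in higher index. In \cite{I} he showed that these are the surfaces in a tetrahedron $\Delta$ that have a {\it local index}, which measures the connectivity of a complex of disks.

The disks with a local index are the triangles, quadrilaterals and helicoids \cite{II}. (See also Johnson \cite{Joh} for index at most two, and \cite{BDS} for surfaces built from such disks.) For other surfaces, the best result we know is Theorem 1.1 of \cite{III}. It reduces the problem to connected surfaces, and says that a connected surface $H$ of local index $n$ is unknotted and satisfies
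\[1-\chi(H)\le n,\qquad |\bdy H\cap\TT^1|\le 4(n+1),\]
where $\TT^1$ is the 1-skeleton. These conditions are necessary but not sufficient, and \cite{III} closes by asking for an exact classification. We give one here.

A family of normal loops in $\bdy\Delta$ consists of some number $t$ of triangles, together with parallel loops that meet the three pairs of opposite edges in $a$, $b$ and $a+b$ points per edge, where $0\le a\le b$. We say that the family has {\it type $(a,b)$}. If $a=0$, the parallel loops are $b$ quadrilaterals. Otherwise they are $\gcd(a,b)$ {\it long} loops, and we put
\[g_0(a,b)=\tfrac12\bigl((a-1)(b-1)+1-\gcd(a,b)\bigr).\]
The loop of type $(1,b)$ bounds a helicoid, and that of type $(1,1)$ is an octagon. We call a surface {\it unknotted} if $\bdy$-compressions along disjoint disks turn it into a union of disks. A connected unknotted surface is determined by its boundary and its genus (Proposition \ref{p:unique}).

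\begin{thm}
\label{t:class}
Let $H\subset\Delta$ be a connected surface of genus $g$ that meets $\TT^1$. Then $H$ is topologically minimal in $\Delta$ if and only if all of the following hold.
\begin{enumerate}
\item $H$ is unknotted and $\bdy H$ is normal, say of type $(a,b)$.
\item If $a\ge1$, then $g\ge g_0(a,b)$.
\item If no edge meets $H$ more than twice, then either $g=0$, or $g=1$ and $\bdy H$ is an octagon.
\end{enumerate}
\end{thm}

Write $r(h)$ for the largest integer $r$ with $r(r+1)/2\le h$.

\begin{thm}
\label{t:index}
Suppose $H$ satisfies these conditions and $\bdy H$ contains $t$ triangles. Let $n$ be the local index of $H$.
\begin{enumerate}
\item If $a=0$, then $n=1-\chi(H)$.
\item If $a\ge1$ and $h=g-g_0(a,b)$, then
\[n=a+b-\chi(H)-j=ab+t+2h-j,\]
where $\min\{h,1\}\le j\le\min\{h,\ a+b-1,\ a-1+r(h)\}$.
\item If $a=1$, and either $b\le2$ or $g\le5$, then $j=\min\{b,r(g)\}$.
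\end{enumerate}
\end{thm}

Theorem \ref{t:index} does not give $j$ exactly when $a,h\ge2$, or when $a=1$, $b\ge3$ and $g\ge6$. In those cases $n\ge6$, so the surfaces of each index up to five can now be listed. Those of index 2 are:
\begin{enumerate}
\item the 12-gon;
\item the unknotted pairs of pants bounded by loops of length 3 or 4;
\item the unknotted annuli bounded by an octagon and a triangle;
\item the unknotted punctured torus bounded by an octagon.
\end{enumerate}
The remaining candidate in \cite{III}, a 12-gon tubed to itself, has index 3. Bachman conjectured that its index is not 2.

The linear bound on boundary length is replaced by a quadratic one, which is attained for every boundary.

\begin{cor}
The least local index of a connected surface with a given non-empty normal boundary is $ab+t$ if $a\ge1$, and $b+t-1$ if $a=0$.
\end{cor}

\begin{proof}
If $a\ge1$ then $n\ge ab+t+h$, with equality when $h=0$. If $a=0$ then $n=2g+b+t-1$.
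\end{proof}

The next corollary answers Questions 6.1--6.4 of \cite{III}, in order.

\begin{cor}
\label{c:answers}
For connected topologically minimal surfaces in $\Delta$:
\begin{enumerate}
\item The boundary can have any number of long components.
\item Every long loop occurs as the boundary, whether or not it is helical.
\item Compressing off an outermost triangle can destroy minimality.
\item Euler characteristic and boundary length do not determine the index $n$. However, if the long loops have total length $L>0$, then $n$ is within $\sqrt{3n}$ of $L/4-\chi(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take type $(d,d)$, which is $d$ parallel octagons. For (1) and (2) take $g=g_0$. For (3), the unknotted genus one surface bounded by three parallel triangles has index 4, while no genus one surface bounded by two triangles is minimal. For (4), the unknotted punctured tori of types $(1,4)$ and $(2,3)$ both have boundary length 20, and their indices are 5 and 6. Finally $L=4(a+b)$, and $j<a+\sqrt{2h}\le\sqrt{3(a^2+h)}\le\sqrt{3n}$.
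\end{proof}

The type $(2,3)$ example corrects the remark in Section 6 of \cite{III} that a non-helical boundary forces index at least 8.

Our proofs do not use the results of \cite{III}, but they borrow its ideas: filtering by edge-compressing disks, coning to a disk that lies near $\bdy\Delta$, and pushing disks from one edge to another. What is new is the link with the Temperley--Lieb algebra. Each edge of $\Delta$ behaves like a Jones--Wenzl projector, and the Euler characteristics of the disk complexes, modulo symmetries, are the coefficients of a tetrahedral spin network. Projectors and spin networks have been realized as Euler characteristics of other complexes by Cooper and Krushkal \cite{CK} and by Frenkel, Stroppel and Sussan \cite{FSS}.

\section{Disk complexes in a ball}

We work in the PL category. Throughout, $H$ is a compact, properly embedded surface with no closed components in a 3-ball $B$. The sum of the genera of its components is $g(H)$. Homology has coefficients in $\FF$.

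\begin{dfn}
A {\it window} is a rectangle in $\bdy B$ that meets $\bdy H$ in horizontal segments, called {\it strands}, running from its left side to its right side. A {\it chord} is a vertical segment joining consecutive strands. We fix a finite set $\RR$ of disjoint windows.
\end{dfn}

\begin{dfn}
A {\it compressing disk} meets $H$ exactly in its boundary, a loop that bounds no disk in $H$. (The loop may be parallel to $\bdy H$.) An {\it edge-compressing disk} $E$ is bounded by the arc $E\cap H$ and a chord $E\cap\bdy B$. The complex $K(H,\RR)$ has a vertex for each isotopy class of disks of either kind, and a simplex for each set of classes with disjoint representatives.
\end{dfn}

\begin{dfn}
For a complex $X$, let $\ind X$ be $0$ if $X$ is empty, $\infty$ if $X$ is contractible, and otherwise the least $n$ with $\pi_{n-1}(X)$ non-trivial. Put
\[\phi(H,\RR)=\ind K(H,\RR)+\chi(H).\]
\end{dfn}

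When $B=\Delta$ and $\RR$ consists of the six edges, thickened to disjoint rectangles, $K(H)=K(H,\RR)$ is the disk complex of \cite{III}. The surface is {\it topologically minimal} if $\ind K(H)<\infty$, and this number is its {\it local index}. We omit $\RR$ when it is understood.

The components of $B-H$ are irreducible. So a disk is determined up to isotopy by the side of $H$ it lies on and the isotopy class of its intersection with $H$. Also, the disjoint representatives of a simplex are unique up to isotopy.

\begin{dfn}
A {\it system} $\sigma$ is a simplex, possibly empty, of edge-compressing disks. The result of $\bdy$-compressing along it is $H/\sigma$, so $\chi(H/\sigma)=\chi(H)+|\sigma|$. The system {\it fills} if $H/\sigma$ is a union of disks.
\end{dfn}

Suppose the chords of $\sigma$ lie in $\RR_0\subset\RR$. One recovers $H$ from $H/\sigma$ by attaching bands in a thin collar of those windows. Hence the vertices in the link of $\sigma$ that have no chord in $\RR_0$ span a copy of $K(H/\sigma,\RR-\RR_0)$.

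\begin{dfn}
In a window with $k$ strands, let $u_i$ denote a chord from strand $i$ to strand $i+1$. Disjoint chords, read from left to right, form a {\it word} $w$, taken modulo $u_iu_j=u_ju_i$ for $|i-j|\ge2$. Surgery on the strands along the chords gives a Temperley--Lieb diagram. It consists of a crossingless matching $[w]$ of the $2k$ endpoints and $e(w)$ closed loops. Put $\ell(w)=|w|-e(w)$. A {\it cap} is an arc of a matching with both ends on one side.
\end{dfn}

If $w$ is non-empty, then $[w]$ is not the identity. Every non-identity matching has, on each side, a cap joining adjacent points.

\begin{dfn}
A component of $\bdy H$ is a {\it free loop} if it bounds a disk in $\bdy B$ that misses the windows. A {\it turnback} is an arc of $\bdy H$ outside the windows that joins adjacent strands on one side of a window, and cuts off with that side a disk whose interior misses the windows.
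\end{dfn}

\begin{lem}
\label{l:cone}
If there is a turnback, or a free loop that does not bound a disk component of $H$, then $K(H,\RR)$ is a cone.
\end{lem}

\begin{proof}
Let $Q\subset\bdy B$ be the disk in question. Suppose some loop of $\bdy H$ in $Q$ does not bound a disk component, and take an innermost one. Isotope the disk components inside it into a thin collar of $Q$. The subdisk of $Q$ it bounds, pushed into $B$ just past these components, gives a compressing disk. If there is no such loop, then we have a turnback, and pushing in $Q$ gives an edge-compressing disk. In either case the disk lies in a thin collar of $Q$, and every simplex has representatives that miss this collar.
\end{proof}

So when $\phi<\infty$, all free loops bound disk components. Discarding these leaves $K$ unchanged and does not raise $\phi$.

\begin{lem}
\label{l:filter}
Let $V$ be a set of vertices of a complex $K$. Let $\mathcal S$ be a family of simplices in $V$ that contains $\emptyset$ and is closed under taking faces. Let $K_{\mathcal S}$ consist of the simplices whose intersection with $V$ is in $\mathcal S$. For a simplex $\sigma\subset V$, let $L_\sigma$ be the part of its link spanned by vertices outside $V$. Then
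\[\ind K\ge\min\Bigl\{\ind K_{\mathcal S},\ \min_{\sigma\notin\mathcal S}\bigl(|\sigma|+\ind L_\sigma\bigr)\Bigr\}.\]
If $L_\sigma$ is contractible for all $\sigma\notin\mathcal S$, then $K\simeq K_{\mathcal S}$.
\end{lem}

\begin{proof}
Build $K$ from $K_{\mathcal S}$ by attaching the contractible complexes $\sigma*L_\sigma$ along $\bdy\sigma*L_\sigma$, in order of increasing $|\sigma|$. We have $\ind(\bdy\sigma*L_\sigma)\ge|\sigma|-1+\ind L_\sigma$. Up to homotopy, each step therefore adds only cells of at least this dimension, and adds none if $L_\sigma$ is contractible.
\end{proof}

\begin{lem}
\label{l:remove}
If $\phi(H,\RR)<\infty$ and $\RR_0\subset\RR$, there is a system $\sigma$ in $\RR_0$ with $\phi(H/\sigma,\RR-\RR_0)\le\phi(H,\RR)$. In particular $H$ has a filling system, and $\phi(H,\RR)$ is at least the number of components of $H$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:filter} to the edge-compressing disks in $\RR_0$, with $\mathcal S=\{\emptyset\}$. When $\RR_0=\RR$ every loop of $\bdy(H/\sigma)$ is free, so $H/\sigma$ is a union of disks and $\phi(H/\sigma,\emptyset)$ counts them.
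\end{proof}

We call the passage to $H/\sigma$ {\it removing} the windows $\RR_0$. It does not raise the genus, and by Lemma \ref{l:cone} the result has no turnbacks.

Say that a window $R'$ is {\it parallel into} $R$ if the arcs leaving one side of $R'$ run in parallel to consecutive strands on one side of $R$, sweeping out a rectangle that misses the other windows.

\begin{lem}
\label{l:absorb}
If $R'\in\RR$ is parallel into $R\in\RR$, then $K(H,\RR)\simeq K(H,\RR-\{R'\})$.
\end{lem}

\begin{proof}
A non-empty system in $R'$ produces a cap on the side facing $R$, and hence a turnback at $R$. Apply Lemmas \ref{l:cone} and \ref{l:filter}.
\end{proof}

\section{Unknotted surfaces and short boundary loops}

Let $\Gamma\subset\bdy B$ be a family of loops, and let $w$ be a family of disjoint arcs in $\bdy B$ that meet $\Gamma$ exactly in their endpoints. Surgery along $w$ produces some number $o(w)$ of loops. Fill these with disjoint disks, and undo the surgery by attaching bands. This gives a surface $H(w)$ with boundary $\Gamma$ and $\chi(H(w))=o(w)-|w|$. Up to isotopy rel $\bdy B$, the unknotted surfaces are exactly the $H(w)$. If a new arc has both ends on one of the $o(w)$ loops, then it lies on a $\bdy$-compressing disk for the union of disks, so adding it to $w$ does not change $H(w)$.

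\begin{pro}
\label{p:unique}
For each non-empty $\Gamma$ and each $g\ge0$, there is exactly one connected unknotted surface with boundary $\Gamma$ and genus $g$, up to isotopy rel $\bdy B$.
\end{pro}

\begin{proof}
Let $H=H(w)$ be connected. Choose $w_0\subset w$ joining the loops of $\Gamma$ in the pattern of a tree, so that $o(w_0)=1$. Cutting $H$ along the corresponding disks gives a genus $g$ surface $H'$ with one boundary loop. Undoing a $\bdy$-compression adds a 1-handle to one side and leaves the other side's topology unchanged, so both sides of $H'$ are handlebodies. Thus $H'$ caps off to a Heegaard surface of $S^3$. There is only one such surface in each genus \cite{Wal}, so $H'$ is a disk with $g$ trivial handles. Hence $H$ is the planar surface $H(w_0)$ with $g$ trivial handles. Conversely, such a surface is unknotted.

It remains to show that $H(w_0)$ is independent of the tree. Since $o(w_0)=1$, adding one arc does not change $H(w_0)$. So two trees give the same surface if one comes from the other by exchanging an arc for a disjoint one. The arcs of a tree cut each component of $\bdy B-\Gamma$ into a disk. Any two arc systems that cut a surface into a disk are related by isotopies and arc slides (see, for example, \cite{HKM}). A slide is an exchange. During an isotopy an endpoint may pass an endpoint on the other side of $\Gamma$, and this is an exchange for a parallel copy.
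\end{proof}

Let $F_q(H)$ be the $\FF$-vector space on the filling systems with $q$ disks. The boundary of a filling system is the sum of those systems, obtained by deleting one disk, that still fill.

\begin{lem}
\label{l:homology}
$\HH_q(F(H))\cong\widetilde\HH_{q-1}(K(H,\RR))$.
\end{lem}

\begin{proof}
No compressing disk misses a filling system. So $F(H)$ is, after a shift, the quotient of the augmented chain complex of $K$ by the span of the simplices whose edge-compressing disks do not fill. Filter this span by the number of edge-compressing disks. The graded pieces are shifted augmented chain complexes of the cones $K(H/\sigma,\emptyset)$, so the span is acyclic.
\end{proof}

\begin{thm}
\label{t:short}
Let $H\subset\Delta$ be connected and unknotted, with normal boundary of type $(0,b)$. If $g(H)=0$, or some edge meets $H$ at least three times, then $H$ has local index $1-\chi(H)$. Otherwise $K(H)$ is contractible.
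\end{thm}

\begin{proof}
Each loop of $\Gamma=\bdy H$ has a vertex of $\Delta$ on both sides and meets each edge at most once. Hence every chord joins distinct loops. Also, given two loops that border the same region of $\bdy\Delta-\Gamma$, an edge between vertices beyond them contains a chord joining them.

Suppose no edge meets $H$ three times. Then no loop separates two others, since an edge would cross all three. So all chords lie in one region of $\bdy\Delta-\Gamma$, and $H(w)$ is planar for every family of chords $w$. By Lemma \ref{l:remove}, $K(H)$ is contractible if $g(H)>0$.

In the remaining cases, choose chords that join the loops in a tree. If $g=g(H)>0$, arrange that the word on some edge begins with $u_iu_{i+1}$, and replace this by $(u_iu_{i+1})^{g+1}$, which has the same diagram. The resulting family has $o(w)=1$, and $H(w)=H$ by Proposition \ref{p:unique}. So $H$ has a filling system $\sigma_0$ whose arcs form a basis $v_1,\dots,v_q$ of $\HH_1(H,\bdy H)$, where $q=1-\chi(H)$.

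The arc of any edge-compressing disk $E$ joins distinct loops, so its class is non-zero. Let $\lambda(E)$ be the least $i$ such that this class is in the span of $v_1,\dots,v_i$. Call a system {\it complete} if $\lambda$ maps it bijectively to $\{1,\dots,q\}$. The arcs of a complete system form a basis, so the system fills. A system of $q+1$ disks contains either zero or two complete systems. Thus the indicator function of the complete systems is a cocycle on $F_q(H)$. (It is the familiar cocycle that detects an apartment in a Tits building.) It takes the value 1 on $\sigma_0$, which is a cycle because $F_{q-1}(H)=0$. Lemma \ref{l:homology} gives $\ind K(H)\le q$, and Lemma \ref{l:remove} gives the reverse inequality.
\end{proof}

\section{Bounding the genus and index from below}

In this section $a,b\ge1$ and $c=a+b$.

\begin{dfn}
Two windows $l,l'$ are in {\it position $(a,b)$} if every loop of $\bdy H$ meets them, every arc of $\bdy H$ outside them joins $l$ to $l'$, and each side of each window sends $a$ arcs to one side of the other window and $b$ arcs to its other side.
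\end{dfn}

Up to homeomorphism there is one such picture. It is that of the loops of type $(a,b)$, with $t=0$, and the two edges that they meet $c$ times. We may assume $a\le b$.

There is exactly one matching $D_{a,b}$ in $l'$ that leaves no turnback at $l$, namely the one that closes each strand of $l$ into a loop. It has $a$ nested caps at one end of its left side, $a$ nested caps at the opposite end of its right side, and $b-a$ arcs that cross the window, each changing height by $2a$.

\begin{lem}
\label{l:length}
If $[w]=D_{a,b}$, then $w$ contains every letter and $\ell(w)\ge ab$.
\end{lem}

\begin{proof}
Draw a horizontal line between each pair of consecutive strands. The diagram of $w$ crosses these lines $2|w|$ times. Each closed loop accounts for at least two crossings. The arcs account for at least $2(1+3+\dots+(2a-1))+2a(b-a)=2ab$ crossings, and they cross every line.
\end{proof}

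\begin{lem}
\label{l:rectangle}
Suppose $\RR=\{l,l'\}$ is in position $(a,b)$ and $\phi(H)<\infty$. Then $H$ is connected, $h=g(H)-g_0(a,b)\ge0$, and $\phi(H)\ge c-h$.
\end{lem}

\begin{proof}
Remove $l'$, using a system with word $w$. No turnback results, so $[w]=D_{a,b}$. As $w$ contains every letter, all strands of $l'$ lie on one component of $H$. Thus $H$ is connected, and $\chi(H)=c-ab-2h$.

After discarding $e(w)$ disks we have a surface $H'$ with $c$ boundary loops, and $\chi(H')=\chi(H)+\ell(w)\ge c-2h$. If $H'$ has $\kappa$ components, then $\chi(H')\le2\kappa-c$. Hence $c-h\le\kappa\le c$. Lemma \ref{l:remove} gives $\kappa\le\phi(H')\le\phi(H)$.
\end{proof}

\begin{lem}
\label{l:helix}
If $\RR=\{l,l'\}$ is in position $(1,b)$, then $\phi(H)\ge b+1-r(g)$, where $g=g(H)$.
\end{lem}

\begin{proof}
The case $b=1$ follows from Lemma \ref{l:rectangle} and $\phi\ge1$. Let $b\ge2$, and induct. Insert windows $m,m'$ across the two bundles of $b$ parallel arcs from $l$ to $l'$. By Lemma \ref{l:absorb} this does not change $\phi$. Following the arcs through $l$ and $l'$, one sees that $m,m'$ by themselves are in position $(1,b-1)$.

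Let $K_1=K(H,\{l,m,m'\})$ and $K_2=K(H,\{l',m,m'\})$. Every system in $m,m'$ leaves a turnback at $l$ when $l'$ is absent. For a non-empty system it comes from a cap, and for the empty system it exists because $D_{1,b}$ is not the identity. So $K_1$ is contractible by Lemma \ref{l:remove}, and so is $K_2$. Therefore $K_1\cup K_2$ is homotopy equivalent to the suspension of $K(H,\{m,m'\})$. By Lemma \ref{l:filter}, if $\phi(H)<\infty$ then one of the following holds.

\medskip
\noindent{\it Case 1.} $\phi(H)\ge1+\phi(H,\{m,m'\})$. The inductive hypothesis gives the result.

\medskip
\noindent{\it Case 2.} $\phi(H)\ge\phi(H/\sigma,\{m,m'\})$, where $\sigma$ has non-empty words $w$ in $l$ and $w'$ in $l'$. There is no turnback at $m$ or $m'$. So on each side of $l$, the only adjacent points that $[w]$ can join are the end of the lone arc and its neighbor. This forces $[w]$ to be the matching $D_{1,b}$ that closes up the strands of $l'$. The same holds for $[w']$, with $l$ and $l'$ exchanged. The surgery has thus interchanged the pictures inside $l$ and $l'$. After discarding disks we get a surface $H'$ for which $m,m'$ are again in position $(1,b-1)$.

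By Lemma \ref{l:length}, $\chi(H')\ge\chi(H)+2b$, so $g(H')\le g-b$. Put $k=r(g(H'))$. By induction $\phi(H)\ge b-k$. If $r(g)\ge b$, the lemma only asserts $\phi\ge1$ or less. Otherwise $k+1\le b$, so $g\ge k(k+1)/2+(k+1)$ and $r(g)\ge k+1$.
\end{proof}

\begin{lem}
\label{l:peel}
Suppose $\RR=\{l,l'\}$, $\phi(H)<\infty$, and each side of each window sends an arc to the other window. Then every arc that returns to its own window closes a single strand into a loop. If some side sends exactly $a\ge1$ and $b\ge1$ arcs to the two sides of the other window, then there is a surface $H'$, with two windows in position $(a,b)$, such that $\phi(H')\le\phi(H)$ and $g(H')\le g(H)$.
\end{lem}

\begin{proof}
An arc that returns to a window $R$ cuts off from the annulus $\bdy B-(l\cup l')$ a disk, which meets $\bdy R$ in an interval. By hypothesis the interval does not contain a whole side. It does not lie within one side, or there would be a turnback. So these arcs are nested about the top and bottom of $R$, and close up the outermost strands.

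Insert beside $R$ a window $R'$ that crosses only the remaining strands (Lemma \ref{l:absorb}), and then remove $R$. The matching in $R$, together with the closing arcs, induces a matching of the remaining points. This must be the identity, since otherwise $R'$ has a turnback. After discarding free loops we have the original picture without the closed strands of $R$. Do this for both windows. The two sides of a window have equally many strands, so the numbers of arcs between the four pairs of sides are $a,b,b,a$.
\end{proof}

\begin{lem}
\label{l:hook}
In Lemma \ref{l:rectangle}, also $\phi(H)\ge b+1-r(h)$.
\end{lem}

\begin{proof}
Beside one side of $l'$, insert a window $R'$ that crosses the bundle of $b$ arcs and the nearest one of the other $a$ arcs. Remove $l'$, using a system with word $w$, and call the result $H_1$. The outer side of $R'$ sends $1$ and $b$ arcs to the two sides of $l$. The arcs leaving its inner side also go to $l$, since there are no turnbacks. So Lemma \ref{l:peel} applies. It shows that $\bdy H_1$ consists of $e(w)$ free loops, $a-1$ closed strands of $l$, and one loop of type $(1,b)$.

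One of the words $u_1\cdots u_b$ and $u_b\cdots u_1$ in $R'$ closes up the other strands of $l$. Slid into $l'$, it combines with $w$ to give a word with matching $D_{a,b}$. Hence $\ell(w)+b\ge ab$ by Lemma \ref{l:length}, and
\[a+e(w)-2g(H_1)\ge\chi(H_1)=c-ab-2h+|w|\ge a+e(w)-2h.\]
Thus $g(H_1)\le h$. Now apply Lemmas \ref{l:peel} and \ref{l:helix}.
\end{proof}

\begin{thm}
\label{t:lower}
Let $H\subset\Delta$ be connected and topologically minimal, with normal boundary of type $(a,b)$, where $a\ge1$. Then $h=g(H)-g_0(a,b)\ge0$, and
\[\phi(H)\ge\max\{1,\ c-h,\ b+1-r(h)\}.\]
\end{thm}

\begin{proof}
Let $l,l'$ be the edges that meet the long loops $c$ times. Remove the other four edges.

Consider one of these four. It has $t_1+t_2+x$ strands, where $t_1,t_2$ count the triangles about its endpoints and $x\in\{a,b\}$. On one side, $t_1+x$ consecutive points lead in parallel to $l$. On the other, $t_2+x$ consecutive points lead in parallel to $l'$. No cap joins two points of the same group, since that would give a turnback. There are only $t_1+t_2$ other points, so at least $x$ arcs of the matching join one group to the other.

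Hence each side of $l$ sends at least $a$ arcs to one side of $l'$, and at least $b$ to the other, and likewise for $l'$. Lemma \ref{l:peel} gives a surface $H'$ in position $(a',b')$, with $a'\ge a$ and $b'\ge b$, whose genus and value of $\phi$ are at most those of $H$. The function $g_0$ is symmetric, and it is non-decreasing in each variable because
\[2g_0(a,b+1)-2g_0(a,b)=a-\gcd(a,b+1)+\gcd(a,b)-1\ge0.\]
So $g(H')-g_0(a',b')\le h$, and Lemmas \ref{l:remove}, \ref{l:rectangle} and \ref{l:hook} finish the proof.
\end{proof}

\section{Counting filling systems}

In this section $\Gamma$ has type $(a,b)$ with $a\ge1$, and contains $t\le1$ triangles. Let $l,l'$ be the opposite edges with $c+t$ and $c=a+b$ strands. The other four edges are parallel into $l$, so we may take $\RR=\{l,l'\}$. Put $\chi_0=c+t-ab$.

\begin{dfn}
A word is {\it reduced} if it cannot be written with a subword $u_iu_i$. Let $\mathcal A_k$ be the $\FF$-algebra on $u_1,\dots,u_{k-1}$ with relations $u_i^2=0$, and $u_iu_j=u_ju_i$ for $|i-j|\ge2$. The reduced words form a basis, graded by length. Let $\bdy$ be the derivation with $\bdy u_i=1$, and let $W=\mathcal A_{c+t}\otimes\mathcal A_c$.
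\end{dfn}

A basis element $w$ of $W$ is a family of chords in $l\cup l'$. Put $\chi(w)=o(w)-|w|$, which has the parity of $\chi_0$. Deleting a chord changes $o(w)$ by one, so it preserves $\chi(w)$ or raises it by two. Thus the $w$ with $\chi(w)\ge\chi_0-2k$ span a subcomplex $Z_k$. Let $W_k=Z_k/Z_{k-1}$. Its differential deletes the chords whose deletion lowers $o(w)$.

Each letter contributes two half-turns to its diagram. A closed loop uses an even number of them, and uses only two when there is a subword $u_iu_i$. So $e(w)\le|w|/2$ for reduced words. At most $c+t$ loops are not contained in a window. It follows that each $Z_k$ is finite dimensional, and that $Z_k=0$ for $k\ll0$.

\begin{lem}
\label{l:lift}
If $\HH_q(W_k)\ne0$, then there is an unknotted surface $H$, with $\bdy H=\Gamma$ and $\chi(H)=\chi_0-2k$, such that $\widetilde\HH_{q'-1}(K(H))\ne0$ for some $q'\le q$.
\end{lem}

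\begin{proof}
Two of the disks that define $H(w)$ are isotopic exactly when their arcs cobound a rectangle with two strands. Such a pair exists exactly when $w$ is not reduced. So the basis of $W$ corresponds to the pairs consisting of a surface and a filling system, up to homeomorphisms of $B$ fixing $\bdy B$.

Let $G$ be the group of mapping classes of $H$, rel $\bdy H$, that extend to such homeomorphisms. An element preserving a filling system preserves the order of the endpoints on each strand. It therefore fixes every arc, and is trivial because the arcs cut $H$ into disks. So $F(H)$ is a complex of free $\FF G$-modules, and $W_k$ is the direct sum of the complexes $\FF\otimes_{\FF G}F(H)$ over the surfaces with $\chi(H)=\chi_0-2k$. A non-negatively graded free complex that is exact in degrees at most $q$ remains so after tensoring. Now use Lemma \ref{l:homology}.
\end{proof}

Let $\xi$ denote right multiplication by a fixed letter. Then
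\begin{equation}
\label{e:homotopy}
\bdy\xi+\xi\bdy=1,
\end{equation}
and $\xi$ preserves $\chi$ or lowers it by two.

\begin{lem}
\label{l:top}
$\HH_q(W_k)=0$ for $q>ab+2k$.
\end{lem}

\begin{proof}
First consider one window with $N$ strands. Deleting a letter never raises $\ell(w)$. If it preserves $\ell(w)$, then it merges a closed loop into another component, and preserves $[w]$. Let $M(D,\ell)$ be the complex of reduced words with $[w]=D$ and $\ell(w)=\ell$, whose differential consists of these deletions.

\begin{clm}
$\HH_q(M(D,\ell))=0$ for $q>\ell$.
\end{clm}

\begin{proof}
Induct on $\ell$. If $D$ is the identity, only the empty word occurs. Otherwise close up the window with the mirror image of $D$. Give $\mathcal A_N$ the differential that deletes a letter when this lowers the total number $o(w)$ of loops. The closure has a turnback on the right, and appending the letter at that turnback always adds a loop. So the part of \eqref{e:homotopy} that preserves $o(w)-|w|$ shows that this complex is acyclic.

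A matching forms at most $N$ loops with the mirror image of $D$, and only $D$ forms $N$. So in the summand where $o(w)-|w|=N-\ell$, we have $\ell(w)\le\ell$, with equality exactly when $[w]=D$. The subcomplex where $\ell(w)<\ell$ is filtered by complexes $M(D',\ell')$ with $\ell'<\ell$. By induction it has no homology above degree $\ell-1$. The quotient is $M(D,\ell)$, and the claim follows from the long exact sequence.
\end{proof}

Now filter $W_k$ by the sum of the values of $\ell$ in the two windows. The graded pieces are sums of complexes $M(D,\ell)\otimes M(D',\ell')$. Since $D$ and $D'$ close up to at most $c+t$ loops, $\ell+\ell'\le c+t-(\chi_0-2k)=ab+2k$.
\end{proof}

Let $p_k=\sum_q(-1)^{q-ab}\dim(Z_k)_q$. Define polynomials in a variable $s$ by
\[\qn n=\prod_{1\le i<n/2}\Bigl(1-4s\cos^2\frac{i\pi}{n}\Bigr),\qquad \qn n!=\qn1\qn2\cdots\qn n.\]
Thus $\qn1=\qn2=1$ and $\qn{n+1}=\qn n-s\qn{n-1}$.

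\begin{lem}
\label{l:series}
$\displaystyle\sum_kp_ks^k=\frac{\qn{c+t+1}\,\qn a!\,\qn b!}{(1-s)\,\qn c!}$.
\end{lem}

\begin{proof}
Work in the Temperley--Lieb algebra over $\mathbb Q((\delta^{-1}))$, with loop value $\delta$ and generators $U_i$. Let $U_w$ be the product corresponding to $w$, and put
\[P=\sum_{w\text{ reduced}}(-\delta^{-1})^{|w|}U_w.\]
This converges because $e(w)\le|w|/2$. Pairing $w$ with $wu_i$ shows that $PU_i=0$ for all $i$, and the coefficient of the identity in $P$ is 1. These properties characterize the Jones--Wenzl projector. So $\sum_w(-1)^{|w|}\delta^{\chi(w)}$, summed over the basis of $W$, is the value of $\Gamma$ with projectors inserted on $l$ and $l'$. Projectors on the other four edges would be absorbed by the one on $l$, so this is the value of a tetrahedral network.

That value is known \cite{KL,MV}. Put $[n]=(-\delta)^{n-1}\qn n$, with $s=\delta^{-2}$. Let $2x_1,\dots,2x_4$ be the numbers of points of $\Gamma$ on the boundaries of the faces, and $2y_1,2y_2,2y_3$ the numbers on the three 4-cycles of edges. Then the value is
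\[\frac{\prod_{i,j}[y_j-x_i]!}{\prod_{\text{edges }\epsilon}[\,|\Gamma\cap\epsilon|\,]!}\ \sum_{\max x_i\le z\le\min y_j}\frac{(-1)^z[z+1]!}{\prod_i[z-x_i]!\prod_j[y_j-z]!}.\]
Here $x=(c,c+t,c+t,c+t)$ and $y=(c+t,c+t+a,c+t+b)$, so only $z=c+t$ occurs. We obtain
\[(-1)^{c+t}\frac{[c+t+1][a]![b]!}{[c]!}=(-1)^{ab}\delta^{\chi_0}\frac{\qn{c+t+1}\qn a!\qn b!}{\qn c!}.\]
The sum over $w$ equals $(-1)^{ab}\delta^{\chi_0}\sum_k(p_k-p_{k-1})s^k$, and the lemma follows.
\end{proof}

\begin{lem}
\label{l:sign}
Let $t=0$ and $c\ge3$. If $k\ge0$ and $p_k\le0$, then $p_{k'}<0$ for all $k'>k$.
\end{lem}

\begin{proof}
If $c=3$, the series is $(1-2s)/(1-s)^2$ and $p_k=1-k$. So let $c\ge4$, and put $N=\lfloor c/2\rfloor$. For rational $\theta\in(0,\frac12)$ with denominator $d$, the factor $f_\theta=1-4s\cos^2\pi\theta$ occurs in $\qn c!/(\qn a!\qn b!)$ with multiplicity $\lfloor c/d\rfloor-\lfloor a/d\rfloor-\lfloor b/d\rfloor\in\{0,1\}$.

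Let $1\le i<N$. Both $i/c$ and $i/(c-1)$ lie strictly between $i/(c+1)$ and $(i+1)/(c+1)$. The factor $f_{i/c}$ occurs unless $ai/c$ and $bi/c$ are integers. The factor $f_{i/(c-1)}$ occurs unless $ai/(c-1)$ or $bi/(c-1)$ is an integer. For $x\in\{a,b\}$ we have $0<xi/(c-1)-xi/c<1$, so at least one of these two factors occurs. Choose one, and write it as $1-\mu_is$.

Write $\qn{c+1}=\prod_{i=1}^N(1-\lambda_is)$, so that $\lambda_1>\mu_1>\lambda_2>\dots>\mu_{N-1}>\lambda_N>0$. By this interlacing, partial fractions give
\[\frac{\qn{c+1}}{\prod_i(1-\mu_is)}=1-\alpha s-\sum_{i=1}^{N-1}\frac{\beta_is^2}{1-\mu_is}=1-\sum_{i\ge1}\alpha_is^i,\]
with $\alpha$, all $\beta_i$, and hence all $\alpha_i$ positive. The series of Lemma \ref{l:series} is this one multiplied by a non-empty product $\sum\omega_ks^k$ of series $1/(1-\nu s)$ with $\nu>0$. Convolution preserves log-concavity, so the $\omega_k$ are positive and $\omega_{k-i}/\omega_k$ is non-decreasing in $k$. Therefore
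\[\frac{p_k}{\omega_k}=1-\sum_{i=1}^k\alpha_i\frac{\omega_{k-i}}{\omega_k}\]
is strictly decreasing in $k$.
\end{proof}

\begin{thm}
\label{t:upper}
Let $H$ be connected and unknotted, with $\bdy H=\Gamma$ and $h=g(H)-g_0(a,b)\ge0$. Suppose that $t=0$ and $c\ge3$; or that $t=0$, $c=2$ and $h\le1$; or that $t=1$, $c=2$ and $h\ge1$. Then $\widetilde\HH_{q-1}(K(H))\ne0$ for some
\[q\le ab+t+2h-\min\{h,1\}.\]
If $t=0$, $a=1$, $b\ge2$ and $h\ge3$, one can take $q\le b+2h-2$.
\end{thm}

\begin{proof}
By \eqref{e:homotopy}, the inclusion $Z_k\to Z_{k+1}$ is zero on homology. So $\HH_q(Z_k)$ injects into $\HH_q(W_k)$, and is a quotient of $\HH_{q+1}(W_{k+1})$. If $p_k\ne0$, then $\HH_q(Z_k)\ne0$ for some $q$, and $q\le ab+2k$ by Lemma \ref{l:top}. If $p_k<0$, we can take $q-ab$ odd. Hence:
\begin{itemize}
\item If $p_k\ne0$, then $W_k$ has homology in some degree $\le ab+2k$, and $W_{k+1}$ has homology in some degree $\le ab+2k+1$.
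\item If $p_k<0$, both bounds improve by one.
\end{itemize}

Suppose $t=0$. Any surface that Lemma \ref{l:lift} produces from $W_h$ is connected by Lemma \ref{l:rectangle}, and so is $H$ by Proposition \ref{p:unique}. Since $p_0=1$, the cases $h\le1$ follow. If $h\ge2$ and $c\ge3$, then by Lemma \ref{l:sign} either $p_{h-1}\ne0$ or $p_h<0$. Each alternative gives $q\le ab+2h-1$. If moreover $a=1$, the series is $\qn{c+1}/((1-s)\qn c)$, and $p_1=0$. So $p_{h-1}<0$ for $h\ge3$, which gives the last assertion.

Now suppose $t=1$ and $c=2$. The series is $(1-2s)/(1-s)$, so $p_h=-1$. Hence $W_{h+1}$ has homology in some degree $\le2h+1$. The surface given by Lemma \ref{l:lift} has $\chi=-2h$, and thus $\phi\le1$. It is connected by Lemma \ref{l:remove}, so it is $H$.
\end{proof}

\begin{ex}
The annulus bounded by two parallel octagons can be checked by hand. With windows $l,l'$ it has one compressing disk $C$, four disks $X_i$ whose arcs span the annulus, and four disks $Y_i$ whose arcs are parallel to its boundary. The only intersecting pairs are $X_i,Y_i$ and $X_i,C$. The $X_i$ and $Y_i$ span a 3-sphere, and $C$ cones off one simplex of it. So the index is $4=ab$.
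\end{ex}

\section{Adding triangular boundary components}

\begin{lem}
\label{l:triangle}
Let $H_0\subset\Delta$ be connected and unknotted, with normal boundary of type $(a,b)$, where $a\ge1$. Let $\gamma$ be a small triangle about a vertex. Let $H$ be the connected unknotted surface of the same genus with boundary $\bdy H_0\cup\gamma$. Then the suspension of $K(H_0)$ is a retract of $K(H)$.
\end{lem}

\begin{proof}
Let $\beta$ be a chord from $\gamma$ to $\bdy H_0$ at the extreme right of a window. By Proposition \ref{p:unique}, $H$ is obtained by joining $H_0$ to the disk bounded by $\gamma$ with a tube parallel to $\beta$. Let $C$ be a meridian disk of the tube, so that $\bdy C$ is parallel to $\gamma$. Let $E$ be the edge-compressing disk between the tube and $\beta$. The construction takes place in a small neighborhood of $\beta$ and the vertex, and the disks for $H_0$ can be pushed off this neighborhood. This gives a simplicial map $K(H_0)*\{C,E\}\to K(H)$, where $\{C,E\}$ is a 0-sphere.

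Define a map in the other direction as follows. Send each compressing disk with boundary parallel to $\gamma$ to $C$. Send each edge-compressing disk that meets $\gamma$ to $E$. Every disk of the first kind meets every disk of the second. Any other disk can be isotoped off $C$, since $C$ is parallel into $\bdy\Delta$. It is then a disk for $H_0$, because a loop that is essential in $H$ and becomes inessential when $\gamma$ is capped off is parallel to $\gamma$. Its class depends only on its side and its intersection with the capped surface, and we send it to this class. Disjoint disks can be isotoped off $C$ together, so the map is simplicial. The composition of the two maps is the identity on $K(H_0)*\{C,E\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:class} and \ref{t:index}]
Suppose $H$ is topologically minimal. An outermost non-normal arc in a face would be a turnback, and a loop in a face would be free. As $H$ is connected and meets $\TT^1$, Lemma \ref{l:cone} shows that $\bdy H$ is normal. By Lemma \ref{l:remove}, $H$ is unknotted. When $a=0$, both theorems now follow from Theorem \ref{t:short}.

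Let $a\ge1$. Theorem \ref{t:lower} gives condition (2) of Theorem \ref{t:class}. If no edge meets $H$ more than twice, then $\bdy H$ is an octagon. In that case $H$ has a filling system in $l\cup l'$, by Lemmas \ref{l:absorb} and \ref{l:remove}. Its words are reduced, so it has at most two disks. Thus $2g\le2$, which is condition (3).

Conversely, suppose the three conditions hold. Delete all the triangles from $\bdy H$, except that if $c=2$ and $h\ge2$ we keep an outermost one. (One exists by condition (3).) Theorem \ref{t:upper} applies to the connected unknotted surface of genus $g$ with the resulting boundary. Restore the triangles one at a time. By Lemma \ref{l:triangle}, each one shifts the non-zero homology group up by one degree. So $H$ is topologically minimal, and $n\le ab+t+2h-\min\{h,1\}$. If $a=1$, $b\ge2$ and $h\ge3$, we get $n\le b+t+2h-2$.

Since $\chi(H)=c-ab-t-2h$, we have $j=c-\phi(H)$. So Theorem \ref{t:lower} gives the upper bound on $j$, and the previous paragraph gives the lower bound. When $a=1$ we have $h=g$, and the bounds become
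\[\min\{b,r(g),2\}\le j\le\min\{b,r(g)\}.\]
They agree if $b\le2$ or $g\le5$.
\end{proof}

\section{Questions}

Theorem \ref{t:class} settles which connected surfaces have a local index. What remains is the exact value of $j$ in high genus.

\begin{quest}
If $a=1$, is $j$ always equal to $\min\{b,r(g)\}$?
\end{quest}

We expect so, but have proved in general only that $j$ is at most this number. The first open case is a surface of genus six bounded by a helical 16-gon, whose index is 12 or 13.

\begin{quest}
If $a\ge2$, is $j\le r(h)$?
\end{quest}

The first open case is a surface of genus two bounded by two octagons, whose index is 6 or 7.

\end{document}
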